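\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A converse to MacMahon's theorem:\\ Gaussian lattices are minuscule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite poset is Gaussian if its plane partitions of height at most $m$ are $q$-enumerated, for every $m$, by a product of MacMahon's type. A long-standing problem of Stanley and Proctor asks whether the minuscule posets are the only connected examples. We prove that this is so for lattices, for semimodular posets, and for posets with at most three elements of each rank. It is enough to assume that the generating function is a product of cyclotomic polynomials for infinitely many $m$. We also show that in any connected Gaussian poset each element has at most two upper and at most two lower covers, and we determine the skew and shifted skew diagrams that have such product formulas.
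\end{abstract}

\section{Introduction}

Let $P$ be a finite poset. A \emph{plane partition on $P$} of height at most $m$ is an order-reversing map $\sigma:P\to\{0,1,\dots,m\}$. We picture it as a pile of unit cubes in the \emph{prism} $P\times[m]$. Its \emph{volume} $|\sigma|$ is the sum of its values, and we put $F_P(m;q)=\sum_\sigma q^{|\sigma|}$. For $P=[a]\times[b]$ these piles correspond to the lozenge tilings of a hexagon, and MacMahon \cite{Mac} proved that
\[
F_{[a]\times[b]}(m;q)=\prod_{i=1}^a\prod_{j=1}^b\frac{1-q^{m+i+j-1}}{1-q^{i+j-1}}.
\]

Lai \cite{Lai} extended this formula to the compound boxes that arise from a hexagon with three bowtie-shaped dents, and pointed out how few $q$-enumerations of this kind are known. Further examples appear in \cite{CL}. He later asked for a characterization of the compound boxes with a nice volume generating function \cite[Problem 2]{LaiP}.

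For prisms the question is much older. Following Stanley, we call $P$ \emph{Gaussian} if there are positive integers $h_1,\dots,h_{|P|}$ such that
\[
F_P(m;q)=\prod_{i}\frac{1-q^{m+h_i}}{1-q^{h_i}}\qquad\text{for all }m\ge0.
\]
Write $J(P)$ for the lattice of order ideals of $P$. The known connected Gaussian posets are the \emph{minuscule} posets:
\begin{itemize}
\item the rectangles $[a]\times[b]$;
\item the shifted staircases $S_n=\{(i,j):1\le i\le j\le n\}$;
\item the posets $D_k$, made of two incomparable elements placed between two $k$-element chains;
\item $E_6=J(S_4)$ and $E_7=J(E_6)$, with $16$ and $27$ elements.
\end{itemize}
Proctor \cite{Pro84} proved uniformly that these are Gaussian. All of them are self-dual distributive lattices. Are there other connected Gaussian posets, and must a connected Gaussian poset be a distributive lattice? These questions are recorded as unsolved in \cite[Exercise 3.170]{EC1}; see also \cite{Pro84,Hop}. That exercise also collects the necessary conditions known to us, chiefly that $P$ is graded and that the $h_i$ are its ranks.

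Let $h(x)$ be the largest number of elements in a chain with top $x$, and let $n_i$ be the number of $x\in P$ with $h(x)=i$. We call a polynomial \emph{$q$-round} if it is a product of cyclotomic polynomials.

\begin{thm}\label{main}
Let $P$ be a finite connected poset that satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] $P$ is a lattice (a meet- or join-semilattice is enough);
\item[(b)] $P$ is \emph{semimodular}, that is, any two elements that cover a common element are covered by a common element;
\item[(c)] $n_i\le3$ for all $i$.
\end{enumerate}
Then the following are equivalent: \textup{(i)} $F_P(m;q)$ is $q$-round for infinitely many $m$; \textup{(ii)} $P$ is Gaussian; \textup{(iii)} $P$ is minuscule.
\end{thm}

In particular, the two questions above are equivalent. We do not settle them for arbitrary posets. The next theorem, however, needs no extra hypothesis.

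\begin{thm}\label{local}
In a connected Gaussian poset, every element covers at most two elements and is covered by at most two elements. For each rank $j$, exactly $n_j-n_1$ elements of rank $j+1$ have two lower covers, and exactly $n_j-n_1$ elements of rank $j-1$ have two upper covers.
\end{thm}

The prisms over skew diagrams are compound boxes in the usual sense. For them we obtain the following answer to Lai's question.

\begin{thm}\label{skew}
Let $P$ be a connected skew Young diagram. Then $F_P(m;q)$ is $q$-round for infinitely many $m$ if and only if $P$ is a rectangle. For a connected shifted skew diagram, this happens if and only if $P$ is isomorphic to a rectangle or to a shifted staircase.
\end{thm}

The idea is to regard $F_P(m;q)$ as a polynomial in $q^m$. For a Gaussian poset it vanishes to order $n_j$ at $m=-j$. When we expand in powers of $q$ near this zero, each coefficient depends only on the part of $P$ close to rank $j$. So the product formula turns into local conditions on the Hasse diagram.

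Section 2 introduces this polynomial, and Section 3 develops the expansion and proves Theorem \ref{local}. In Section 4 we reduce Theorem \ref{main} to a family of planar posets called strips, which we classify in Section 5. Theorem \ref{skew} is proved in Section 6, and Section 7 describes what remains open.

\section{Preliminaries}

Let $U_P$ be the volume generating function of the order-reversing maps $P\to\{0,1,2,\dots\}$. Let $\overline U_P$ be that of the strictly increasing maps $P\to\{1,2,\dots\}$. Both are rational functions whose denominators divide $\prod_{i\le|P|}(1-q^i)$ \cite[\S3.15]{EC1}. Define
\[
Z_P(t)=\sum_{I\in J(P)}t^{|I|}\,\overline U_I\,U_{P\setminus I}.
\]

\begin{lem}\label{Z}
$F_P(m;q)=Z_P(-q^m)$ for all $m\ge0$.
\end{lem}

\begin{proof}
The right-hand side is the sum of $(-1)^{|I|}q^{|f|}$ over pairs $(I,f)$. Here $I$ is an ideal, and $f:P\to\{0,1,\dots\}$ is strictly increasing and larger than $m$ on $I$, and weakly decreasing on $P\setminus I$.

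Suppose that $M=\max f>m$. By a rule depending only on $f$, choose a minimal element $x$ of $f^{-1}(M)$. If $x\in I$, then $x$ is maximal in $I$. If $x\notin I$, then $x$ is minimal in $P\setminus I$. Moving $x$ out of or into $I$ is therefore a sign-reversing involution. The surviving pairs have $f\le m$, and hence $I=\emptyset$.
\end{proof}

\begin{prop}\label{round}
For any finite poset $P$, conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{main} are equivalent to each other and to the identity
\begin{equation}\label{prod}
Z_P(t)=\prod_{x\in P}\frac{1+tq^{h(x)}}{1-q^{h(x)}}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{Z}, (\ref{prod}) implies (ii), and (ii) clearly implies (i).

Assume (i). Let $g(u,q)$ be an irreducible factor over $\mathbb C$, of positive degree in $u$, of the polynomial $Z_P(-u)\prod_{i\le|P|}(1-q^i)^2$. Since $g(0,q)\neq0$, the polynomial $g(q^m,q)$ has at least $m-O(1)$ nonzero roots, counted with multiplicity. Each multiplicity is smaller than the number of terms of $g$. For infinitely many $m$ all these roots are roots of unity. Hence the curve $g=0$ contains infinitely many points both of whose coordinates are roots of unity.

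By the theorem of Ihara, Serre and Tate \cite{Lang}, an irreducible curve with this property has an equation $u^\alpha q^\beta=\zeta$, where $\alpha,\beta\in\mathbb Z$ and $\zeta$ is a root of unity. So every root of $Z_P(t)$, viewed as a Puiseux series in $q$, has a single term.

Now let $k=n_1+\dots+n_{j-1}+l$ with $0\le l\le n_j$. The coefficient of $t^k$ in $Z_P$ has lowest term $\binom{n_j}{l}q^e$, where $e$ is the sum of the $k$ smallest values of $h$. By the Newton polygon, the roots of $Z_P$ have leading terms $-q^{-h(x)}$ for $x\in P$. Thus $Z_P(t)=U_P\prod_x(1+tq^{h(x)})$. Setting $t=-1$ and using $F_P(0;q)=1$ gives (\ref{prod}).
\end{proof}

The next lemma is due to Stanley. We include a proof for completeness.

\begin{lem}\label{graded}
A connected Gaussian poset is graded with rank function $h$. If $H$ is its largest rank, then $n_i=n_{H+1-i}$.
\end{lem}

\begin{proof}
The polynomials $F_P(m;q)$ are palindromic, so the dual poset $P^*$ has the same generating functions. The top coefficient of (\ref{prod}) then gives $\overline U_P=q^{\sum h(x)}U_{P^*}$. Hence every strictly increasing map $P\to\{1,2,\dots\}$ is the sum of $h$ and a weakly increasing map.

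Suppose that $y$ covers $x$ and $h(y)\ge h(x)+2$. Let $T$ be the set of elements reached from $x$ by going up along covers that raise $h$ by one. Then $x\in T$ and $y\notin T$. So $h+\mathbf 1_T$ is strictly increasing while $\mathbf 1_T$ is not weakly increasing, a contradiction.

Thus every cover raises $h$ by one, and the same holds for the corresponding function $h^*$ of $P^*$. By connectedness $h+h^*$ is constant. Finally, $h$ and $h^*$ have the same multiset of values by (\ref{prod}).
\end{proof}

\section{Expansion about a rank}

Let $P$ be connected and Gaussian. In a term of $Z_P$, write the label of $x\in I$ as $h(x)+e$ and say that $x$ is in \emph{state} $e'$. An element outside $I$ with label $e$ is in state $e$. Since $P$ is graded, the terms of $Z_P$ are the order-preserving maps from $P$ to the chain of states
\[
0'<1'<2'<\cdots<2<1<0 .
\]
We call these maps \emph{configurations}.

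Fix a rank $j$ and put
\[
t=sq^{-j},\qquad w=\frac{s}{1+s},\qquad v=1-w,
\]
so that $1+s=1/v$ and $1+s^{-1}=1/w$. Let $Z_j$ be $Z_P(t)$ divided by $(1+s)^{n_j}\prod_{h(x)<j}sq^{h(x)-j}$. Then $Z_j$ is the sum over all configurations of the product of the following weights, where $d\geq1$:
\[
\begin{array}{c|ccc}
\text{rank}& j-d& j& j+d\\ \hline
\text{state }e'& q^e& wq^e& sq^{d+e}\\
\text{state }e& s^{-1}q^{d+e}& vq^e& q^e
\end{array}
\]
Reversing the order of $P$ exchanges $w$ with $v$, $s$ with $s^{-1}$, and $e$ with $e'$.

The \emph{cost} of an element is the exponent of $q$ in its weight. An element of positive cost is \emph{excited}. An unexcited element of rank $j$ must be in state $0'$ if one of its upper covers is excited, and in state $0$ if one of its lower covers is excited. If neither happens, its two possible states contribute $w+v=1$.

By (\ref{prod}),
\begin{equation}\label{Zj}
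Z_j=\prod_{h(x)>j}(1+sq^{h(x)-j})\prod_{h(x)<j}(1+s^{-1}q^{j-h(x)})\prod_{x}\frac1{1-q^{h(x)}} .
\end{equation}
In particular, \emph{the coefficient of each power of $q$ in $Z_j$ stays bounded as $w\to\infty$}, since this limit is $s\to-1$. The word ``bounded'' always refers to this limit, in which $v\sim-w$.

\begin{proof}[Proof of Theorem \ref{local}]
Let $d^-(x)$ and $d^+(x)$ count the lower and upper covers of $x$. A configuration of cost one has a single excited element, of rank $j-1$, $j$ or $j+1$. An element of rank $j$ can be in state $1'$ or $1$, and contributes $w+v=1$. An element $y$ of rank $j+1$ can be in state $1$ or $0'$, and contributes $(1+s)w^{d^-(y)}$. The case of rank $j-1$ is dual.

Let $y$ and $z$ run over ranks $j+1$ and $j-1$. The coefficient of $q$ in (\ref{Zj}) gives
\[
\sum_y\frac{w^{d^-(y)}}{v}+\sum_z\frac{v^{d^+(z)}}{w}+n_j=\frac wv\,n_{j+1}+\frac vw\,n_{j-1}+n_1 .
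\]
Equivalently,
\[
\sum_y\big(w+w^2+\dots+w^{d^-(y)-1}\big)+\sum_z\big(v+v^2+\dots+v^{d^+(z)-1}\big)=n_j-n_1 .
\]
If some $d^-(y)$ or $d^+(z)$ were at least $3$, the left-hand side would be strictly convex for $0<w<1$. So all of them are at most $2$. Setting $w=1$ and $w=0$ gives the two counts.
\end{proof}

For $x$ above rank $j$, let $\delta(x)$ be the number of $y\le x$ with $h(y)>j$. Define $\delta$ dually below rank $j$, and put $\delta=0$ on rank $j$. For $x$ above rank $j$, let $A(x)$ and $B(x)$ count the elements $y\le x$ of ranks $j$ and $j+1$.

\begin{lem}[Comparison Lemma]\label{compare}
Let $P$ and $Q$ be connected Gaussian posets, each with a chosen rank, and let $N\ge1$. Suppose that their subposets $\{\delta\le N\}$ become isomorphic, with the chosen ranks matched, after deleting sets $X\subset P$ and $Y\subset Q$. Suppose also that all deleted elements lie above the chosen rank and have $\delta=N$. Then
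\[
\sum_{x\in X}\frac{w^{A(x)}}{v^{B(x)}}-\sum_{x\in Y}\frac{w^{A(x)}}{v^{B(x)}}
\]
is bounded.
\end{lem}

\begin{proof}
If $x$ is excited, then so are all the elements counted by $\delta(x)$. Hence the coefficient of $q^N$ in $Z_j$ depends only on $\{\delta\le N\}$.

Consider a configuration of cost $N$ that excites some $x\in X$. It excites exactly the $N$ elements counted by $\delta(x)$, each at cost one. Those of rank $j+1$ are in state $1$ or $0'$, and the others are in state $1$. These configurations have total weight $q^Nw^{A(x)}(1+s)^{B(x)}$. The same holds for $Y$, and all other configurations of cost $N$ are common to $P$ and $Q$. So the displayed expression is the difference of two bounded coefficients.
\end{proof}

\begin{lem}\label{three}
A connected Gaussian poset with $n_j\le3$ for all $j$ is semimodular.
\end{lem}

\begin{proof}
For two elements of rank $j$, let $\mu$ be the number of their common upper covers minus the number of their common lower covers. We show that $\mu$ is always zero. By Theorem \ref{local}, the sum of $\mu$ over all pairs is zero, which settles the case $n_j\le2$.

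Let $n_j=3$, and let $\mu_1,\mu_2,\mu_3$ be the three values. We group the configurations of cost three according to the cost of each element, and find the groups whose weight is not $O(w)$. We describe excitations above rank $j$; those below are dual.

First suppose that no element of rank $j$ is excited, and let $b$ be the number of excited elements of ranks $j\pm1$. An element of rank $j+1$ and cost $c\geq1$ may be in state $c$ or $(c-1)'$, which gives a factor $1+s$. The only exception is when an element above it has cost two. Then the lower element is in state $0'$ and the upper one is in state $2$ or $0'$, which again gives a factor $1+s$. Rank $j$ contributes a monomial in $w,v$ of degree at most $\min(3,2b)$. The weight is therefore $O(w^{\min(3,2b)-b})=O(w)$.

Now suppose that $x$ of rank $j$ is excited. If an upper cover of $x$ has cost two, then $x$ is in state $1'$ and the cover is in state $2$ or $1'$. The weight is then $O(w^2(1+s))=O(w)$.

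Otherwise the excited neighbours of $x$ are in state $1$ (above) or $1'$ (below), and the two states of $x$ contribute $w+v=1$. The weight can then have order $w^2$ only if the other two elements of rank $j$ are unexcited and have forced states, and no factor $1+s$ or $1+s^{-1}$ occurs. This means that $x$ has two excited neighbours, one adjacent to each of the other two elements. Such a neighbour contributes $w$ if it lies above $x$ and $v\sim-w$ if it lies below.

Hence the coefficient of $q^3$ in $Z_j$ is
\[
(\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1)w^2+O(w)=-\tfrac12(\mu_1^2+\mu_2^2+\mu_3^2)w^2+O(w).
\]
It is bounded, so every $\mu_i$ is zero.
\end{proof}

\section{Strips}

A \emph{strip} is a graded poset with $n_1=1$ whose ranks are ordered from left to right and built as follows. Rank $i+1$ contains one \emph{join} for each pair of neighbours in rank $i$; the join covers both and is placed between them. Rank $i+1$ may also contain a left \emph{pendant}, which covers only the left end of rank $i$, and a right pendant, which covers only the right end. It contains nothing else.

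Neighbours in a rank always have a common lower cover. We assign horizontal positions so that a cover changes the position by $\pm1$ and neighbours are at distance $2$. The number
\[
\varepsilon_i=n_i-n_{i-1}\in\{-1,0,1\}\qquad(i\ge2)
\]
is one less than the number of pendants of rank $i$.

\begin{lem}\label{isstrip}
A connected Gaussian poset that satisfies \textup{(a)}, \textup{(b)} or \textup{(c)} is a strip.
\end{lem}

\begin{proof}
By Lemma \ref{three}, (c) implies (b).

Assume (b), and suppose that the ranks up to $r<H$ form a disjoint union of $n_1$ strips, all reaching rank $r$. There are $n_r-n_1$ pairs of neighbours in rank $r$, and each pair has a common upper cover. By Theorem \ref{local}, these covers are distinct and are all the elements of rank $r+1$ with two lower covers. The same theorem forces the other elements of rank $r+1$ to be pendants. By induction $P$ is a disjoint union of strips, and so it is a single strip.

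Assume (a). Since $n_1=n_H$, a Gaussian semilattice has both a minimum and a maximum, and is a lattice. Suppose that the ranks up to $r$ form a strip, with $y_1,y_2,\dots$ in rank $r$. Two elements of a lattice have at most one common upper cover. So by Theorem \ref{local} it is enough to show that no element $e$ covers both $y_i$ and $y_l$ with $l\ge i+2$.

If it did, then $e\wedge y_{i+1}$ would be the common lower cover of $y_i$ and $y_{i+1}$. Every common lower bound of $y_{i+1}$ and $y_l$ would then lie below $y_i$. Now descend from $y_{i+1}$ always to the right, and from $y_l$ always to the left. These steps are possible until the two paths meet. The meeting point lies too far to the right to be below $y_i$, a contradiction.
\end{proof}

In particular, the minuscule posets are strips.

Let $P$ be a strip that is not a chain. Its \emph{stem length} $k$ is defined by $n_1=\dots=n_k=1$ and $n_{k+1}=2$. Call an element \emph{chain-like} if the elements below it form a chain. The chain-like elements above the stem form two chains, the \emph{arms}, which run along the left and right boundaries. We denote their lengths by $a$ and $b$, and reflect $P$ so that $a\le b$. The stem and arms play the role of Proctor's top tree \cite{Pro99}.

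A \emph{turn} is a pendant that covers a join. Let $\alpha_i$ be the number of turns of rank $i$.

\begin{lem}[Parity Lemma]\label{parity}
Let $P$ be a Gaussian strip with $k\ge2$, and let $r\ge k+1$ be such that $n_{k+1},\dots,n_r\ge2$. For $2\le i\le r+2-k$, rank $k+i$ has exactly one turn if $i$ is odd and none if $i$ is even. Consequently,
\begin{equation}\label{ineq}
\begin{aligned}
\varepsilon_{k+i}&\ge0&&\text{if $i\geq3$ is odd and }k+i\le r+2,\\
\varepsilon_{k+i}&\le0&&\text{if $i\geq2$ is even and }k+i\le r+1.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Let $\beta_i$ count the elements of rank $i$ that have a unique upper cover, which in turn has two upper covers. We claim that $\alpha_{j+2}=\beta_{j-2}$ whenever $n_j\ge2$.

The \emph{support} of an excited element of rank $j$ is the element itself. The support of one of rank $j\pm1$ is its set of neighbours in rank $j$. The excitations of cost one with a given one-element support have weights $1$, $w/v$ or $v/w$. Those with a given two-element support have total weight $w^2/v+v^2/w$. All of these are bounded. So the pairs of such excitations with disjoint supports make a bounded contribution to the coefficient of $q^2$ in $Z_j$.

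Apart from dual versions, the remaining configurations of cost two with unbounded weight are:
\begin{enumerate}
\item a join of rank $j+1$ at cost two, with weight $w^2/v$;
\item a join of rank $j+1$ together with one of its lower covers, with weight $w$;
\item two neighbouring joins of rank $j+1$, with weight $w^3/v^2$;
\item a turn of rank $j+2$ together with the join it covers, with weight $w^2/v$.
\end{enumerate}
Each pair of neighbours in rank $j$ has exactly one common upper cover and one common lower cover. So the first three types pair off with their duals, and the sums $w^2/v+v^2/w$, $w+v$ and $w^3/v^2+v^3/w^2$ are bounded. Hence $\alpha_{j+2}w^2/v+\beta_{j-2}v^2/w$ is bounded, which proves the claim.

If $n_i\ge2$, then $\beta_{i-1}=\alpha_{i+1}$. Indeed, both numbers count the ends of rank $i$ that are joins and carry a pendant. Thus $\alpha_{j+2}=\alpha_j$ for $k+2\le j\le r$. The initial values are $\alpha_{k+2}=0$ and $\alpha_{k+3}=\beta_{k-1}=1$.

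The first inequality in (\ref{ineq}) holds because a turn is a pendant. If the second failed, both ends of rank $k+i$ would be pendants, and rank $k+i+1$ could have no turn.
\end{proof}

For a Gaussian strip, the case $m=1$ of the product formula reads
\begin{equation}\label{m1}
(1-q)\sum_{I\in J(P)}q^{|I|}=\prod_{i\ge2}(1-q^i)^{-\varepsilon_i}.
\end{equation}

\begin{lem}\label{count}
Suppose that two strips satisfy (\ref{m1}), have the same stem length and arm lengths, and agree up to rank $r$. Then they have the same number of pendants of rank $r+1$.
\end{lem}

\begin{proof}
By (\ref{m1}), $\varepsilon_{r+1}$ is determined by the numbers of ideals of each size up to $r+1$. An ideal of such a size either lies in the ranks up to $r$, or is a chain ending at a chain-like element of rank $r+1$.
\end{proof}

Each of $S_5$ and $E_7$ has three elements $y_0,y_1,y_2$, from left to right, in its middle rank, and two elements in each adjacent rank. Its \emph{mirror} is the strip obtained by reflecting the part above the middle rank.

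\begin{lem}\label{mirror}
The mirrors of $S_5$ and $E_7$ satisfy (\ref{m1}) but are not Gaussian.
\end{lem}

\begin{proof}
The element $y_1$ is comparable with everything outside the middle rank. Sorting the ideals according to whether they contain $y_1$ shows that the reflection does not change the number of ideals of each size.

For $T\subseteq\{y_0,y_2\}$, let $L(T)$ count the linear extensions of the union of $T$ with all lower ranks. Define $L'(T)$ in the same way with the upper ranks. The whole poset has $\sum_TL(T)L'(\{y_0,y_2\}\setminus T)$ linear extensions. By self-duality, the reflection changes this number by $\pm(L(\{y_0\})-L(\{y_2\}))^2$.

Removing maximal elements one at a time gives $L(\{y_0\}),L(\{y_2\})=7,9$ for $S_5$, and $65,45$ for $E_7$. So the number of linear extensions changes in both cases: from $286$ to $290$, and from $13110$ to $13510$. But a Gaussian poset has $|P|!/\prod_xh(x)$ linear extensions, as the leading coefficient of $F_P(m;1)$ shows, and the reflection preserves the ranks.
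\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{round}, Lemma \ref{isstrip} and Proctor's theorem, it remains to show that a Gaussian strip $P$ is minuscule. Chains are minuscule, so let $P$ have stem length $k$ and arm lengths $a\le b$. If $k\ge2$, then (\ref{ineq}) with $i=2$ gives $a=1$.

\subsection{The cases that occur}

In each case we take a minuscule poset $Q$ with the same $k,a,b$, and show rank by rank that $P=Q$. By Lemma \ref{count}, we only have to locate the pendants that are not chain-like.

\medskip\noindent\textbf{The cases $k=1$ and $a=b=1$.} Take $Q=[a+1]\times[b+1]$ and $Q=D_k$, respectively. In the first, every pendant is chain-like. In the second, every other pendant covers a rank with one element. So there is no choice to make.

\medskip\noindent\textbf{The case $k=2$.} Take $Q=S_n$ with $n=b+2$. Its pendants that are not chain-like are the left pendants $(i+1,i+1)$, of rank $r+1$, where $r=2i\ge4$.

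Suppose that $P$ first differs from $Q$ in rank $r+1$. Then $P$ has a right pendant $x$ in place of $x_0=(i+1,i+1)$. For this to be possible we need $n_r\ge2$, and the right end of rank $r$ must not be chain-like. Thus $n+1\le r\le2n-4$, and $x$ covers $(r+1-n,n)$.

If $r\ge n+2$, apply Lemma \ref{compare} with $j=r-2$ and $N=4$. Both $x$ and $x_0$ have $\delta=4$, and all other elements of rank greater than $r$ have $\delta>4$. We have $(A,B)=(3,2)$ for $x$ and $(A,B)=(2,2)$ for $x_0$. Since $w^3/v^2-w^2/v^2$ is unbounded, this is a contradiction.

If $r=n+1\ge8$, take $j=r-3$ and $N=6$. Again $x$ and $x_0$ have $\delta=N$, and all other elements of rank greater than $r$ have $\delta>N$. Now $(A,B)=(2,2)$ for $x$ and $(A,B)=(3,2)$ for $x_0$, which is again a contradiction.

The remaining possibility is $n=5$ and $r=6$. Then $P$ agrees with the mirror of $S_5$ up to rank $7$, and hence equals it by Lemma \ref{count}. This contradicts Lemma \ref{mirror}.

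\medskip\noindent\textbf{The cases $(k,b)=(3,2)$ and $(4,2)$.} Take $Q=E_6$ and $Q=E_7$. Their rank sizes are
\[
1,1,1,2,2,2,2,2,1,1,1\quad\text{and}\quad1,1,1,1,2,2,2,2,3,2,2,2,2,1,1,1,1 .
\]
There is a choice only when a rank with at least two elements carries exactly one pendant. If one end of that rank is a join and the other is a pendant, the Parity Lemma decides the choice. This covers every step except rank $11$ of $E_7$. The other choice there leads, by Lemmas \ref{count} and \ref{parity}, to the mirror of $E_7$, which is not Gaussian.

\subsection{The cases that do not occur}

We must exclude $k\ge3$, $b\ge3$, and also $k\ge5$, $b=2$.

Give the top of the stem the coordinates $(0,0)$. A step up and to the left raises the first coordinate, and a step up and to the right raises the second. So $(x,y)$ has rank $k+x+y$, and the arms are $(1,0)$ and $(0,1),\dots,(0,b)$. The turn of rank $k+3$ is $(2,1)$. \emph{Row} $x$ consists of the elements with first coordinate $x$. Put $\chi(x,y)=1$ if $(x,y)\in P$ and $\chi(x,y)=0$ otherwise, and write $[\,\cdot\,]$ for the indicator of a condition.

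Let $c_i$ be the number of ideals with $k+i$ elements, so that $c_0=1$. Comparing coefficients in (\ref{m1}) gives
\begin{equation}\label{rec}
\varepsilon_{k+i}=c_i-c_{i-1}-\pi_{k+i}.
\end{equation}
Here $\pi_N$ is the number of partitions of $N$ into at least two parts $l\ge2$ with $\varepsilon_l=1$. This is valid when $\varepsilon_l\in\{0,1\}$ for $2\le l\le N-k-1$, which will always be the case. Note that $\pi_N=0$ for $N<2k+2$.

\medskip\noindent\textbf{The case $k\ge3$, $b\ge3$.} We have $(c_1,c_2,c_3,c_4)=(2,2,3,3+[b\ge4])$. By (\ref{rec}) and (\ref{ineq}), $b=3$ and
\[
(\varepsilon_{k+1},\dots,\varepsilon_{k+4})=(1,0,1,0).
\]
So the pendant of rank $k+4$ is $(3,1)$, and the turn of rank $k+5$ is $(1,4)$.

By a \emph{shape} we mean an ideal $\lambda$ of the part $x,y\ge1$ of $P$, recorded by its row lengths $\lambda_1,\lambda_2,\dots$. Sorting the ideals of $P$ by how many elements they contain from the right arm gives, for $i\ge5$,
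\[
c_i=\#\{\lambda:|\lambda|=i-4\}+\#\{\lambda:|\lambda|=i-3,\ \lambda_1\le2\}+\#\{\lambda:|\lambda|=i-2,\ \lambda_1=1\}.
\]
Thus $c_5=4$ and $c_6=4+\chi(4,1)$. We get $\varepsilon_{k+5}=1-[k=3]$, so $(4,1)\in P$ exactly when $k\ge4$. Then $\varepsilon_{k+6}=[k\ge4]-[k=4]$, and (\ref{ineq}) forces $k\le4$.

\emph{Let $k=3$.} Shapes of size at most $6$ have at most three rows. So $c_8=4+1$ and $c_9\le5+1$. Since $12=4+4+4=6+6$, we have $\pi_{12}=2$ and $\varepsilon_{12}\le-1$. But $n_{10}\ge n_9=3$, so (\ref{ineq}) gives $\varepsilon_{12}\ge0$.

\emph{Let $k=4$.} Here $c_6=5$, $\varepsilon_{10}=0$ and $c_7=6+\chi(5,1)$, so $\varepsilon_{11}=1+\chi(5,1)$. Hence $(5,1)\notin P$, the pendant of rank $10$ is $(1,5)$, and the pendants of rank $11$ are $(5,2)$ and $(1,6)$.

There are $11$ partitions of $7$ and $15$ partitions of $8$ with at most four parts. The only shapes of sizes $8$ and $9$ with $\lambda_1\le2$ are the principal ideals of $(4,2)$ and $(5,2)$. Therefore
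\[
c_{11}=11+\chi(1,7),\qquad c_{12}=14+\chi(1,7)+\chi(1,8).
\]
Since $16=5+11=7+9$, we have $\pi_{16}=2$ and $\varepsilon_{16}\ge1$. But $n_{11}=5$, so $n_{12},n_{13},n_{14}\ge2$, and $n_{15}\ge n_{14}$ by (\ref{ineq}). Then (\ref{ineq}) gives $\varepsilon_{16}\le0$.

\medskip\noindent\textbf{The case $k\ge5$, $b=2$.} Now $c_1=\dots=c_4=2$. So rank $k+4$ has exactly one pendant. It is not a turn, so it is $(3,1)$.

In this case a \emph{shape} is an ideal $\lambda$ of the part $x\ge2$ of $P$. Sorting the ideals of $P$ by whether they contain $(1,2)$ gives, for $i\ge5$,
\[
c_i=\#\{\lambda:|\lambda|=i-5\}+\chi(i-2,1)+\chi(i-3,1).
\]
Thus $c_5=3$, and rank $k+5$ has the two pendants $(4,1)$ and $(2,3)$. Next $c_6=3$, so rank $k+6$ has one pendant, either $(5,1)$ or $(2,4)$.

Apply Lemma \ref{compare} with $N=3$ to rank $k+3$ of $P$ and rank $7$ of $E_7$. The two subposets $\{\delta\le3\}$ differ only by this pendant, because $E_7$ has no pendant of rank $10$. The element $(2,4)$ would have $(A,B)=(2,1)$, and $w^2/v$ is unbounded. So the pendant is $(5,1)$.

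The turn of rank $k+7$ is therefore $(3,4)$. We have $c_7=4$ and $\varepsilon_{k+7}=1-[k=5]$, so $(6,1)\in P$ exactly when $k\ge6$. Then $c_8=4+[k\ge6]$ and $\varepsilon_{k+8}=[k\ge6]-[k=6]$. By (\ref{ineq}), $k\le6$.

Counting the shapes of sizes $4$ and $5$ now gives
\[
c_9=4+\chi(7,1)+[k=6],\qquad c_{10}=4+[k=6]+\chi(8,1)+\chi(7,1).
\]
Hence $\varepsilon_{k+9}=\chi(7,1)$ and $\varepsilon_{k+10}=\chi(8,1)$. If $(7,1)\in P$, then rank $k+9$ has two pendants, so $(8,1)\in P$, contrary to (\ref{ineq}). Therefore
\[
\varepsilon_{k+8}=\varepsilon_{k+9}=\varepsilon_{k+10}=0,
\]
and the pendant of rank $k+8$ is $(3,5)$. The only pendant of rank $k+9$ is a turn on the left. It is $(6,3)$ if $k=5$ and $(7,2)$ if $k=6$.

It follows that every shape of size at most $11$ is one of the following:
\begin{itemize}
\item a partition with at most $k-1$ parts, each at most $3$;
\item rows of lengths $3,4$, followed by a partition with at most $k-3$ parts;
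\item rows of lengths $3,5$, followed by a partition with at most $k-3$ parts;
\item for $k=6$, the principal ideal of $(7,2)$, which has size $11$.
\end{itemize}
The sums below list the shapes in this order.

\emph{Let $k=5$.} Then $c_{14}=3+2+1$ and $c_{15}=2+2+2$. Among $2\le l\le14$, only $l=6,10$ have $\varepsilon_l=1$. So $\pi_{20}=1$ and $\varepsilon_{20}=-1$. But $n_{15}=3$, so (\ref{ineq}) gives in turn $n_{16}\ge3$, $n_{18}\ge n_{17}\ge2$ and $\varepsilon_{20}\ge0$.

\emph{Let $k=6$.} Then $c_{15}=5+3+2$ and $c_{16}=4+4+3+1$. Among $2\le l\le15$, only $l=7,11,13$ have $\varepsilon_l=1$. So $\pi_{22}=1$ and $\varepsilon_{22}=1$. But $n_{16}=4$, so (\ref{ineq}) gives in turn $n_{17}\ge4$, $n_{19}\ge n_{18}\ge3$, $n_{21}\ge n_{20}\ge2$ and $\varepsilon_{22}\le0$.

Every case has led to a contradiction, and Theorem \ref{main} is proved. \qed

\section{Plane partitions of skew shape}

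Skew diagrams and shifted skew diagrams are order-convex subsets of some $S_n$. They need not be semilattices, because they may have several minimal elements. We exclude this by expanding about rank $1$.

\begin{lem}\label{onemin}
A connected Gaussian order-convex subset $P$ of $S_n$ has only one minimal element.
\end{lem}

\begin{proof}
Suppose that $n_1\ge2$. Let $h_0$ be the lowest rank of an element that lies above two minimal elements. If $x$ is such an element of rank $h_0$, its two lower covers have no common lower bound in $P$. So the ideal generated by $x$ is a hook: it consists of two chains, in the row and the column of $x$, that meet only in $x$. Let $f_x$ equal $h-1$ on this hook and $0$ elsewhere. Then $|f_x|=(h_0-1)^2$.

We have $Z_P(s/q)=\sum s^{|I|}q^{|f|}$, where $f\ge0$ is strictly increasing on the ideal $I$ and weakly decreasing on $P\setminus I$. Call $x$ a \emph{peak} of $f$ if $f(y)<f(x)$ for all $y<x$ and $f(y)\le f(x)$ for all $y>x$. As in Lemma \ref{Z}, the peaks can be moved into or out of $I$ independently. So the total contribution of a map $f$ with $p$ peaks is divisible by $(1+s)^p$.

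Consider a pair $(I,f)$ in which $f$ has fewer than $n_1$ peaks. For each minimal element $o$, let $x_o$ be minimal among the elements that maximize $f$ on $\{x\ge o\}$. If $x_o$ lies above no other minimal element, then it is a peak. Hence some $x_o$ lies above a second minimal element.

Take a saturated chain $o=y_1<y_2<\dots<x_o$. All its elements except $x_o$ have smaller values than $x_o$, so they lie in $I$. Thus $f(y_i)\ge i-1$ along the whole chain. Let $y_l$ be its first element above another minimal element $o'$, so that $l\ge h_0$. Take a saturated chain $o'=z_1<\dots<z_l=y_l$. For $i<l$ we have $z_i\ne y_i$. Moreover, either $z_i\in I$ and $f(z_i)\ge i-1$, or $z_i\notin I$ and $f(z_i)\ge f(y_l)\ge l-1$. Therefore
\[
|f|\ge2\binom{l-1}{2}+(l-1)=(l-1)^2\ge(h_0-1)^2,
\]
and equality holds only if $f$ is one of the maps $f_x$.

The contribution of $f_x$ is $q^{(h_0-1)^2}s^{2h_0-2}(1+s)^{n_1-1}$, since its peaks are $x$ and the $n_1-2$ minimal elements outside the hook. These contributions are all equal and cannot cancel. So the coefficient of $q^{(h_0-1)^2}$ in $Z_P(s/q)$ is not divisible by $(1+s)^{n_1}$. This contradicts (\ref{prod}).
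\end{proof}

\begin{proof}[Proof of Theorem \ref{skew}]
Suppose that $F_P(m;q)$ is $q$-round for infinitely many $m$. By Proposition \ref{round} and Lemmas \ref{graded} and \ref{onemin}, $P$ has a minimum and a maximum. A skew Young diagram with this property is a rectangle.

A shifted skew diagram with this property is an interval of $S_n$. It is therefore a lattice, and is minuscule by Theorem \ref{main}. An interval of $S_n$ that is not a chain has stem length at most $2$. So $P$ is a rectangle or a shifted staircase. The converse holds because minuscule posets are Gaussian.
\end{proof}

\section{Concluding remarks}

Since $F_P$ is multiplicative over connected components, Proposition \ref{round} shows that a poset is Gaussian exactly when its components are. So nothing is lost by assuming connectedness.

The problem of Stanley and Proctor remains open for posets outside the classes treated here. A connected Gaussian poset that is not minuscule would have to satisfy the degree bounds and counts of Theorem \ref{local}, have a rank with at least four elements, and contain two elements with a common lower cover but no common upper cover. The expansion of Section 3 applies to such a poset as well, and its higher coefficients give further local conditions. The mirrors of $S_5$ and $E_7$ show that the case $m=1$ alone cannot decide the problem, even for distributive lattices.

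\end{document}
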